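\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\ze}{z_{\rm e}}
\newcommand{\zo}{z_{\rm o}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title{\bf\Large The acoustic band determines\\ a double-periodic Neumann perforation}
\author{Claude}
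\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the Neumann Laplacian in a plane perforated by the translates of one Lipschitz hole along a lattice. We prove that the lowest band function, known in an arbitrarily small neighborhood of the origin, determines the lattice, and determines the hole up to a translation and a point reflection. Equivalently, the homogenized tensors of all orders determine the microstructure. No symmetry, convexity, analyticity, smallness or genericity is assumed. The proof continues the band analytically to a lattice of complex Floquet parameters at which the model problem has explicit solutions. The first correction term at these points fixes the hole up to one angle. The angle is found from the poles of a meromorphic function which interpolates the second correction term.
\end{abstract}

\section{Introduction}\label{s1}

Section~\ref{s11} states the inverse problem and its solution. Earlier work is discussed in Section~\ref{s12}, and the proof is outlined in Section~\ref{s13}.

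\subsection{Formulation of the problem}\label{s11}

A \emph{perforation} is a pair $(\Gamma,\omega)$, where $\Gamma\subset\R^2$ is a lattice and $\omega$ is a bounded simply connected Lipschitz domain such that the sets $\overline\omega+\gamma$, $\gamma\in\Gamma$, are pairwise disjoint. In the perforated plane
\[
\Omega=\R^2\setminus\bigcup_{\gamma\in\Gamma}(\overline\omega+\gamma)
\]
we consider the model problem
\begin{equation}\label{model}
-\Delta U=\Lambda U\ \text{ in }\Omega,\qquad
\partial_\nu U=0\ \text{ on }\partial\Omega,\qquad
U(x+\gamma)=e^{i\eta\cdot\gamma}U(x),\ \ \gamma\in\Gamma .
\end{equation}
For $\eta\in\R^2$ it has eigenvalues $\Lambda_1(\eta)\le\Lambda_2(\eta)\le\dots$, whose ranges are the spectral bands of the Neumann Laplacian in $\Omega$. This is the standard model of a sonic crystal with rigid scatterers.

The eigenvalue $\Lambda_1(0)=0$ is simple, so the \emph{acoustic band} $\Lambda_1$ is analytic near the origin. Its Taylor coefficients are the homogenized tensor, the Burnett tensor and their higher-order analogues, cf.~\cite{COV}. Translating $\omega$ does not change the band functions. Neither does replacing $\omega$ by $-\omega$, because $\Lambda_n(-\eta)=\Lambda_n(\eta)$. We show that there is no other ambiguity.

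\begin{Theorem}\label{main}
Let $(\Gamma,\omega)$ and $(\widetilde\Gamma,\widetilde\omega)$ be perforations such that $\Lambda_1=\widetilde\Lambda_1$ in a neighborhood of $\eta=0$. Then $\widetilde\Gamma=\Gamma$, and $\widetilde\omega=c+\omega$ or $\widetilde\omega=c-\omega$ for some $c\in\R^2$.
\end{Theorem}

In particular, the Taylor series of $\Lambda_1$ at the origin determines every band and every gap of the spectrum. A consequence for perforated strips is given in Corollary~\ref{strips}.

\subsection{State of art}\label{s12}

Our starting point is the work of G\'omez, Nazarov, Orive-Illera and P\'erez-Mart\'inez \cite{GNOP} on a Neumann strip with periodic strings of small mirror-symmetric holes. They open the lowest gaps and express their edges, to first order, through the area of the hole and a virtual mass. This raises the question of how much of the hole is encoded in the exact dispersion relation.

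For bounded domains this is Kac's question. Its answer is negative in general \cite{GWW}. Positive answers are known for special classes, such as generic analytic domains with a symmetry axis \cite{Z} and ellipses of small eccentricity \cite{HZ}.

For periodic media the answer is negative in dimension one, where isospectral potentials fill tori, typically of infinite dimension \cite{MT}. In higher dimensions Eskin, Ralston and Trubowitz \cite{ERT} initiated the study of Floquet rigidity for potentials and obtained results for special classes; see the survey \cite{Ku}. Kn\"orrer and Trubowitz \cite{KT} proved that the Bloch variety of a planar Schr\"odinger operator is irreducible, so that one band determines the others. Liu \cite{Liu} has extended this to all dimensions.

For periodic obstacles, the closest result we know is that of Finamore and Leguil \cite{FL}. They recover a Sinai billiard with finite horizon from an enriched marked length spectrum, which is a dynamical invariant and requires convex scatterers. Inverse homogenization, as in \cite{Ch}, recovers a spectral measure of a composite rather than its geometry. We know of no earlier theorem which recovers a general hole from the band functions, even when all of them are given.

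Several ideas used below are borrowed. Proving irreducibility from the behavior at infinity is the strategy of \cite{KT}. Testing a density against products of harmonic exponentials goes back to Calder\'on \cite{Cald}. The polarization in Section~\ref{s42} is Calabi's rigidity argument \cite{Cala}. Interpolating discrete spectral data analytically is the principle of Regge's method \cite{Re}. Lemma~\ref{conf} is essentially classical, cf.~\cite{Sh} for slit tori and \cite{AN} for univalent harmonic coordinates.

\subsection{Architecture of the paper}\label{s13}

In Section~\ref{s2} we double the periodicity cell to a Riemann surface of genus two. We find a conformal involution $\iota$ of $\Omega$, which exists for every hole, and a family of explicit solutions of \eqref{model} with $\Lambda=0$ and complex $\eta$. In Section~\ref{s3} we show that the acoustic band continues to all these points and determines $\Gamma$ and the conformal type of $\Omega$.

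It then remains to find the Euclidean coordinate $z$ as a function on a known Riemann surface. We split it into its odd and even parts under $\iota$, $z=\zo+\ze$. Section~\ref{s4} shows that any competitor has the form $\zo+t\ze+c$ with $|t|=1$. Sections~\ref{s5} and \ref{s6} show that $t=\pm1$ unless $\ze$ is constant. Section~\ref{s7} lists open problems.

Throughout, the dot product on $\C^2$ is bilinear, $\Gamma^*=\{\xi\in\R^2:\xi\cdot\Gamma\subset2\pi\Z\}$, $|\Gamma|$ is the area of $\R^2/\Gamma$, and $J$ is the rotation by $\pi/2$. The classical facts on compact Riemann surfaces which we use are in \cite{FK}, and those on Hardy spaces are in \cite{Du}.

\section{The model problem in conformal coordinates}\label{s2}

Here we describe the conformal structure of the cell and use it to solve \eqref{model} at $\Lambda=0$.

\subsection{The double of the periodicity cell}\label{s21}

The cell $M=\overline\Omega/\Gamma$ is a bordered Riemann surface, a torus with one hole. Its boundary charts $\zeta$ are conformal maps of one-sided neighborhoods onto half-discs. From now on, smoothness refers to these charts. Let $X$ and $\widehat X$ be the doubles of $M$ and $\overline\Omega$, and let $\sigma$ be their antiholomorphic reflection. Then $X=\widehat X/\Gamma$ has genus two. We orient $\partial\omega$ as a part of $\partial\Omega$.

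The Riemann map onto a Lipschitz domain has its derivative in a Hardy class of some exponent $r_0>1$; see \cite{JK}. By the Schwarz reflection principle, the same holds locally for $dz/d\zeta$, where $z=x_1+ix_2$. The Hardy class of exponent $r$ embeds in $L^{2r}$ with respect to area. Hence the area form
\[
\rho=\tfrac i2\,dz\wedge d\bar z
\]
has an $L^{r_0}$ coefficient in the charts. By the Poincar\'e and Sobolev inequalities, the Euclidean coordinates and the charts define the same space $H^1_{\rm loc}(\overline\Omega)$.

For $\eta\in\C^2$ let $H_\eta$ be the subspace of functions with the multipliers $e^{i\eta\cdot\gamma}$. Problem \eqref{model} means that $U\in H_\eta$ and
\begin{equation}\label{weak}
\int_M\nabla U\cdot\nabla V=\Lambda\int_M UV\rho\qquad\forall\,V\in H_{-\eta}.
\end{equation}
The left-hand side is conformally invariant. The \emph{Bloch variety} $\cB\subset\C^2\times\C$ is the set of pairs $(\eta,\Lambda)$ for which \eqref{weak} has a nonzero solution. The \emph{Fermi curve} is $\cF=\{\eta:(\eta,0)\in\cB\}$.

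After conjugation by $e^{i\eta\cdot x}$, \eqref{weak} is a holomorphic family of Fredholm operators of index zero. It is invertible for $\Lambda=0$ and $\eta\in\R^2\setminus\Gamma^*$. Thus $\cB$ and $\cF$ are analytic sets of pure dimensions two and one. Near the origin, $\cB$ is the graph of the holomorphic extension of $\Lambda_1$.

\subsection{The complex potential and a hidden symmetry}\label{s22}

Let $\Psi:\overline\Omega\to\R^2$ be the solution of
\begin{equation}\label{Psi}
\Delta\Psi=0\ \text{ in }\Omega,\qquad\Psi=0\ \text{ on }\partial\omega,\qquad\Psi(x+\gamma)=\Psi(x)+\gamma .
\end{equation}
Since $\nabla\Psi$ is periodic, its flux through each hole vanishes. Therefore $\Psi$ is the imaginary part of a holomorphic map $W=\Phi+i\Psi:\Omega\to\C^2$, and
\[
W(x+\gamma)=W(x)+(T+i)\gamma
\]
with a real $2\times2$ matrix $T$. The differential $dW$ extends holomorphically to $X$ by $\sigma^*dW=\overline{dW}$. Its periods over a cycle of class $\gamma$ in $M$ and over the mirror cycle are $(T\pm i)\gamma$. Hence its components form a basis of the holomorphic differentials on $X$.

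\begin{Lemma}\label{conf}
The additive constant in $\Phi$ can be chosen so that the following holds for all $a\in\R^2\setminus\{0\}$.
\begin{itemize}
\item[(i)] On $\partial\omega$ the function $a\cdot\Phi$ has exactly two critical points, its maximum and its minimum. The map $\Phi$ embeds $\partial\omega$ as a smooth closed curve, which bounds a domain $D$.
\item[(ii)] $\Psi$ is an orientation-preserving diffeomorphism of $\Omega$ onto $\R^2\setminus\Gamma$.
\item[(iii)] The real-linear map $\gamma\mapsto a\cdot(T+i)\gamma$ from $\R^2$ to $\C$ is invertible. The function $a\cdot W$ maps $\Omega$ conformally onto the complement of the pairwise disjoint slits $[-\ell,\ell]+a\cdot(T+i)\gamma$, $\gamma\in\Gamma$, where $\ell=\ell(a)>0$.
\item[(iv)] There is a conformal involution $\iota$ of $\overline\Omega$ which preserves $\partial\omega$ and satisfies $\iota(x+\gamma)=\iota(x)-\gamma$ and $W\circ\iota=-W$.
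\end{itemize}
\end{Lemma}

\begin{proof}
The differential $a\cdot dW$ has two zeros on $X$, counted with multiplicity. Every critical point of $a\cdot\Phi|_{\partial\omega}$ is such a zero. So the maximum and the minimum are the only zeros, and they are simple. The holomorphic differentials have no common zero, hence $\Phi|_{\partial\omega}$ is an immersion. Given $p\in\partial\omega$, take $a$ orthogonal to $d\Phi(p)$. Then $p$ is the unique maximum or minimum point of $a\cdot\Phi$, so no other point has the same image. This proves (i).

Since no $a\cdot dW$ vanishes in $\Omega$, the Jacobian of $\Psi$ does not vanish there. Extend $\Psi$ by the value $\gamma$ to $\omega+\gamma$. The extension is at a bounded distance from the identity, so it has degree one. Thus the Jacobian is positive and every point of $\R^2\setminus\Gamma$ has exactly one preimage. Being open, $\Psi|_\Omega$ is injective. It omits $\Gamma$, since otherwise it would take some values both near an interior point and near $\partial\Omega$. This proves (ii).

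Extend $w=a\cdot W$ equivariantly to the holes, with values in the horizontal segments $w(\partial\omega+\gamma)$. By the Stokes formula, the linear map in (iii) has determinant $|\Gamma|^{-1}\int_M\frac i2dw\wedge d\bar w>0$. Hence the extension has degree one. The same argument as above shows that $w$ maps $\Omega$ bijectively onto the complement of the segments. The image of a loop around one hole separates its segment from the others, so the segments are disjoint.

Fix one $a$. The point reflection in the midpoint of $w(\partial\omega)$ preserves the slit plane and defines $\iota$. The function $-\Psi\circ\iota$ solves \eqref{Psi}, so it equals $\Psi$. We normalize $\Phi$ by $W\circ\iota=-W$. Then $a\cdot W(\partial\omega)$ is centered at the origin for every $a$.
\end{proof}

Taking $a\perp\gamma$ in (iii) shows that $T$ is invertible. By (i) and the Green formula,
\begin{equation}\label{green}
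\oint_{\partial\omega}e^{\xi\cdot\Phi}\,c\cdot d\Phi=\pm\det(\xi,c)\int_De^{\xi\cdot y}\,dy,\qquad\xi,c\in\C^2,
\end{equation}
with a fixed sign.

\subsection{Special solutions}\label{s23}

For $\xi\in\frac12\Gamma^*$ we set
\begin{equation}\label{special}
u_\xi=e^{\xi\cdot W}+e^{\xi\cdot\overline W}=2e^{\xi\cdot\Phi}\cos(\xi\cdot\Psi),\qquad\eta_\xi=\xi-iT^{\top}\xi .
\end{equation}
The function $u_\xi$ is harmonic. It has the real multipliers $e^{i\eta_\xi\cdot\gamma}$, because $e^{i\xi\cdot\gamma}=\pm1$. It satisfies the Neumann condition, because $\partial_\nu\Phi=0$ and $\Psi=0$ on $\partial\omega$. Therefore $\cF$ contains
\[
\cL=\Gamma^*+\{\eta_\xi:\xi\in\tfrac12\Gamma^*\}.
\]
This is a lattice of rank four in $\C^2$, and $\cL\cap\R^2=\Gamma^*$. Note also that $u_\xi\circ\iota=u_{-\xi}$.

Let $L_\eta$ be the flat line bundle on $X$ whose sections are the functions on $\widehat X$ with the multipliers $e^{i\eta\cdot\gamma}$. Let $K$ be the canonical bundle, and let $\cA_\eta=H^0(X,K\otimes L_\eta)$ be the space of holomorphic differentials on $\widehat X$ with these multipliers.

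\begin{Lemma}\label{forms}
\begin{itemize}
\item[(i)] The map $\eta\mapsto L_\eta$ induces an isomorphism $\C^2/\cL\to\operatorname{Pic}^0(X)$.
\item[(ii)] For $\eta\notin\Gamma^*$, the solutions of \eqref{weak} with $\Lambda=0$ correspond bijectively to the forms $\alpha\in\cA_\eta$ with $\oint_{\partial\omega}\alpha=0$.
\item[(iii)] For $\eta=\eta_\xi$ with $\xi\ne0$, every such solution is a multiple of $u_\xi$.
\end{itemize}
\end{Lemma}

\begin{proof}
(i) For $\xi\in\frac12\Gamma^*$ the function $e^{\xi\cdot W}$ is real on $\partial\Omega$. It extends by reflection to $\widehat X$ and trivializes $L_{\eta_\xi}$. Conversely, the logarithmic differential of a trivializing section of $L_\eta$ equals $\xi\cdot dW$ for some $\xi\in\C^2$. Then $e^{\xi\cdot(T\pm i)\gamma}=e^{i\eta\cdot\gamma}$ for both signs, whence $\xi\in\frac12\Gamma^*$ and $\eta\in\eta_\xi+\Gamma^*$. So the holomorphic homomorphism $\eta\mapsto L_\eta$ has kernel $\cL$. It is onto because $\operatorname{Pic}^0(X)$ is connected and has dimension two.

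(ii) A solution $U$ extends evenly to a harmonic function on $\widehat X$. Put $\alpha=\partial U$. Then $dU=\alpha+\sigma^*\alpha$, which restricts to $2\alpha$ on $\partial\omega$, so the period vanishes. If $\alpha=0$, then $U$ is constant and hence zero.

Conversely, let $\alpha$ have zero period. Then $\alpha+\sigma^*\alpha$ has a harmonic primitive $U$ in $\Omega$ which satisfies the Neumann condition. The differences $c_\gamma=U(x+\gamma)-e^{i\eta\cdot\gamma}U(x)$ are constants, and $c_\gamma(1-e^{i\eta\cdot\gamma'})=c_{\gamma'}(1-e^{i\eta\cdot\gamma})$. Since $\eta\notin\Gamma^*$, adding a constant to $U$ removes all of them.

(iii) The space $\cA_{\eta_\xi}$ consists of the forms $e^{\xi\cdot W}c\cdot dW$, $c\in\C^2$. By \eqref{green}, the period vanishes only when $c$ is parallel to $\xi$.
\end{proof}

\section{The Fermi curve}\label{s3}

Far from the real plane, $\cF$ is close to a covering of $X$. We deduce that $\cF$ is irreducible and that it determines the lattice and the conformal structure.

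\subsection{The limit curves}\label{s31}

For $p\in\partial\omega$ let
\[
\Theta_p=\{\eta\in\C^2:\ K\otimes L_\eta\cong{\mathcal O}(p+q)\ \text{for some }q\in X\}.
\]
The quotient $\Theta_p/\cL$ is a translate of the Abel--Jacobi image of $X$, and $\eta\mapsto q$ identifies it with $X$. The Abel--Jacobi map is an embedding and is surjective on fundamental groups. Hence $\Theta_p$ is a smooth connected curve.

\begin{Lemma}\label{limit}
Let $\eta^j\in\cL$ and $|\Im\eta^j|\to\infty$. Along a subsequence, there is $p\in\partial\omega$ with the following property. Near each point of $\C^2\setminus\cL$, the curves $\cF-\eta^j$ are the zero sets of uniformly convergent holomorphic functions. The limit function has the zero set $\Theta_p$, and its differential does not vanish there.
\end{Lemma}

\begin{proof}
Write $\eta^j\in\eta_{\xi_j}+\Gamma^*$. Then $|\xi_j|\to\infty$, and we may assume that $\xi_j/|\xi_j|\to a$. Let $p$ be the maximum point of $a\cdot\Phi$ on $\partial\omega$.

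For $\eta\notin\cL$, the Riemann--Roch theorem gives $\dim\cA_\eta=1$. Locally we can choose a generator $\alpha_\eta$ holomorphic in $\eta$. Then $e^{\xi_j\cdot W}\alpha_\eta$ generates $\cA_{\eta+\eta^j}$. Let $ds$ be a smooth length element on $\partial\omega$. By Lemma~\ref{forms}(ii), $\cF-\eta^j$ is the zero set of
\[
\eta\longmapsto\oint_{\partial\omega}e^{\xi_j\cdot\Phi}\alpha_\eta\Big/\oint_{\partial\omega}e^{\xi_j\cdot\Phi}ds .
\]
The normalized measures $e^{\xi_j\cdot\Phi}ds$ concentrate at $p$. So these functions converge locally uniformly to $(\alpha_\eta/ds)(p)$, whose zero set is $\Theta_p$.

By Jacobi inversion, the zero divisor $q_1+q_2$ of $\alpha_\eta$ defines a local biholomorphism from $\C^2\setminus\cL$ to the symmetric square of $X$. Let $\zeta$ be a coordinate centered at $p$. Up to a nonvanishing factor, the limit function is $\zeta(q_1)$ near a divisor $p+q$ with $q\neq p$, and it is $\zeta(q_1)\zeta(q_2)$ near $2p$. In both cases it is a coordinate function on the symmetric square.
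\end{proof}

\subsection{Irreducibility}\label{s32}

\begin{Proposition}\label{irr}
The curve $\cF\subset\C^2$ is irreducible.
\end{Proposition}

\begin{proof}
First, $\Im\eta$ is unbounded on every irreducible component. Otherwise $e^{-\eta\cdot\eta}$ would tend to zero at infinity on that component and would be constant by the maximum principle. The component would then be compact, which is impossible.

Suppose that $\cF=\cF'\cup\cF''$, where $\cF'$ is a component and $\cF''\ne\varnothing$ is the union of the others. Since $\cL\subset\cF$, there is $d$ such that the closed $d$-neighborhoods of $\cF'$ and $\cF''$ cover $\C^2$. Both meet the connected set $\{|\Im\eta|>j\}$, so they intersect in it. Hence there are $\eta^j\in\cL$, with $|\Im\eta^j|\to\infty$, such that $\cF'-\eta^j$ and $\cF''-\eta^j$ both meet a fixed ball. Components are connected and unbounded, so both curves also meet a fixed larger sphere which avoids $\cL$. Along a subsequence, Lemma~\ref{limit} applies and points of these two intersections converge to some $\eta',\eta''\in\Theta_p\setminus\cL$.

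Join $\eta'$ to $\eta''$ by a path in $\Theta_p\setminus\cL$ and cover it by a finite chain of small bidiscs. By Lemma~\ref{limit}, for large $j$ the curve $\cF-\eta^j$ is a single holomorphic graph in each bidisc, and consecutive graphs overlap. Their union is a connected set of regular points, so it lies in exactly one component. But it meets both $\cF'-\eta^j$ and $\cF''-\eta^j$, a contradiction.
\end{proof}

\subsection{Recovering the lattice and the conformal structure}\label{s33}

From here until the end of Section~\ref{s61}, the two perforations satisfy the hypothesis of Theorem~\ref{main}.

\begin{Proposition}\label{same}
The varieties $\cB$ and $\widetilde\cB$ have a common irreducible component $\cB_0$ which contains $\cF\times\{0\}$. Moreover, $\widetilde\Gamma=\Gamma$, and there is a conformal map $\widetilde z:\Omega\to\widetilde\Omega$ with $\widetilde z(x+\gamma)=\widetilde z(x)+\gamma$.
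\end{Proposition}

\begin{proof}
The two varieties coincide near the origin, so the component $\cB_0$ through the origin is common to both. Its section by $\Lambda=0$ is a nonempty analytic set of dimension at least one, contained in both Fermi curves. By Proposition~\ref{irr}, it equals both of them. In particular, $\cF=\widetilde\cF$.

Choose $\eta^j\in\cL$ with $|\Im\eta^j|\to\infty$, and $\widetilde\eta^j\in\widetilde\cL$ such that $\eta^j-\widetilde\eta^j$ is bounded. We may assume that this difference tends to some $c\in\C^2$. Lemma~\ref{limit} gives
\begin{equation}\label{theta}
\widetilde\Theta_{\widetilde p}=\Theta_p+c
\end{equation}
outside a discrete set, and therefore everywhere.

The group of translations preserving $\Theta_p$ is exactly $\cL$. Indeed, such a translation induces an automorphism of $X$ which fixes every holomorphic differential. It preserves the fibers of the canonical map, which has degree two. So it is the identity or the hyperelliptic involution, and the latter changes the sign of the differentials. Thus \eqref{theta} gives $\widetilde\cL=\cL$. Intersecting with $\R^2$, we get $\widetilde\Gamma=\Gamma$. The translation by $c$ now induces a biholomorphism $F:X\to\widetilde X$.

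Let $\eta,\eta'\in\Theta_p$ correspond to $q,q'\in X$. Then $L_{\eta-\eta'}$ has a meromorphic section with divisor $q-q'$. Modulo $2\pi i$, its logarithmic differential has the period $i(\eta-\eta')\cdot\gamma$ over a cycle of class $\gamma$ and over the mirror cycle. For a positive basis $\gamma_1,\gamma_2$ of $\Gamma$, the pairs $(\gamma_1,\gamma_2)$ and $(\sigma\gamma_1,-\sigma\gamma_2)$ form a canonical homology basis of $X$. Apply the reciprocity law for differentials of the first and third kinds. The terms containing $T$ cancel, and we obtain
\[
\pi i\int_{q'}^qdW\equiv\pm|\Gamma|\,J(\eta-\eta')
\]
modulo a discrete group, with a universal sign. Hence $\pi i\,dW=\pm|\Gamma|J\,d\eta$ on $\Theta_p$. The same holds for the second perforation, so $F^*d\widetilde W=dW$.

By Lemma~\ref{conf}(ii), the interior of $M$ is the part of $X$ on which $\Im dW_1\wedge\Im dW_2>0$. Thus $F(M)=\widetilde M$. The class in $\Gamma$ of a loop in $M$ is the period of $\Im dW$, which $F$ preserves. Therefore $F$ lifts to the required map $\widetilde z$.
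\end{proof}

We transfer the second problem to $\Omega$ by $\widetilde z$. It becomes \eqref{weak} with $\rho$ replaced by $\widetilde\rho=\frac i2d\widetilde z\wedge d\overline{\widetilde z}$.

\section{Asymptotic analysis near the special solutions}\label{s4}

We compare the two Bloch varieties near the points $(\eta_\xi,0)$, to first and then to second order in $\Lambda$.

\subsection{Reduction to a scalar equation}\label{s41}

Fix $\xi\in\frac12\Gamma^*\setminus\{0\}$ and write $u=u_\xi$, $H=H_{\eta_\xi}$. Split $\rho=\rho_{\rm e}+\rho_{\rm o}$, where $\iota^*\rho_{\rm e}=\rho_{\rm e}$ and $\iota^*\rho_{\rm o}=-\rho_{\rm o}$. For $s\in\C^2$, multiplication by $e^{s\cdot\Phi}$ maps $H$ onto $H_\eta$ with $\eta=\eta_\xi-iT^\top s$. Composition with $\iota$ maps $H_\eta$ onto $H_{-\eta}$. On $H\times H$ we consider the bilinear form
\[
{\mathfrak q}(U,V)=\int_M\nabla(e^{s\cdot\Phi}U)\cdot\nabla\big((e^{s\cdot\Phi}V)\circ\iota\big)-\int_MU\,(V\circ\iota)\,(\Lambda\rho_{\rm e}+\mu\rho_{\rm o}).
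\]
For $\mu=\Lambda$ it is the form of problem \eqref{weak}. Interchanging $U$ and $V$ amounts to replacing $\mu$ by $-\mu$.

At $(s,\Lambda,\mu)=0$ the form is symmetric and Fredholm, and its kernel is $\C u$ by Lemma~\ref{forms}(iii). It is therefore invertible on a fixed closed complement $H'$ of $\C u$. For small parameters, define $u'\in H'$ by ${\mathfrak q}(u+u',\cdot)=0$ on $H'$, and let $\cS={\mathfrak q}(u+u',u)$ be the Schur complement. It is holomorphic and does not change under transposition of ${\mathfrak q}$. So it is even in $\mu$:
\begin{equation}\label{schur}
\cS(s,\Lambda,\mu)=\cS_0(s,\Lambda)+\mu^2\cS_2(s,\Lambda,\mu),
\end{equation}
where $\cS_0$ depends on $\rho$ only through $\rho_{\rm e}$. Near $(\eta_\xi,0)$, the variety $\cB$ is given by $\cS(s,\Lambda,\Lambda)=0$. The first derivatives of $\cS$ at the origin are those of ${\mathfrak q}(u,u)$:
\begin{equation}\label{first}
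\xi\cdot\nabla_s\cS=-8\int_M|\nabla(\xi\cdot\Phi)|^2\cos^2(\xi\cdot\Psi)\ne0,\qquad
\partial_\Lambda\cS=-4\int_M\cos^2(\xi\cdot\Psi)\,\rho_{\rm e}.
\end{equation}
Thus $\cB$ is a smooth surface near $(\eta_\xi,0)$, and so is $\widetilde\cB$. Both contain the surface $\cB_0$, which passes through this point. Consequently,
\begin{equation}\label{germs}
\cB=\widetilde\cB\quad\text{near }(\eta_\xi,0).
\end{equation}

\subsection{The first correction term}\label{s42}

Put $\zo=\frac12(z-z\circ\iota)$ and $\ze=\frac12(z+z\circ\iota)$. Then $\zo(x+\gamma)=\zo(x)+\gamma$, and $\ze$ is periodic. Moreover,
\begin{equation}\label{split}
\rho_{\rm e}=\tfrac i2(d\zo\wedge d\overline{\zo}+d\ze\wedge d\overline{\ze}),\qquad
\rho_{\rm o}=\varrho+\overline\varrho,\qquad\varrho:=\tfrac i2\,d\ze\wedge d\overline{\zo}.
\end{equation}

\begin{Proposition}\label{circle}
We have $\widetilde\rho_{\rm e}=\rho_{\rm e}$, and $\widetilde z=\zo+t\ze+c$ for some $t,c\in\C$ with $|t|=1$.
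\end{Proposition}

\begin{proof}
By \eqref{germs} the two varieties have the same tangent plane. The first quantity in \eqref{first} does not depend on $\rho$. Hence
\[
\int_M\big(1+\cos(\theta\cdot\Psi)\big)(\rho_{\rm e}-\widetilde\rho_{\rm e})=0,\qquad\theta=2\xi\in\Gamma^*\setminus\{0\}.
\]
Use $\Psi$ as a coordinate. By Lemma~\ref{conf}(ii) and (iv), $\rho_{\rm e}-\widetilde\rho_{\rm e}$ becomes an even integrable function on $\R^2/\Gamma$. Its Fourier coefficients at all $\theta\neq0$ equal minus the coefficient at $\theta=0$. By the Riemann--Lebesgue lemma they all vanish, so $\widetilde\rho_{\rm e}=\rho_{\rm e}$.

The kernel $d\zo(x)\overline{d\zo(y)}+d\ze(x)\overline{d\ze(y)}$ on $\Omega\times\Omega$ is holomorphic in $x$ and antiholomorphic in $y$. It is determined by its values on the diagonal, so it is the same for $z$ and $\widetilde z$. Its two terms are separated by their parity in $y$ under $\iota$. It follows that $d\widetilde z_{\rm o}=t'd\zo$ and $d\widetilde z_{\rm e}=t\,d\ze$ with $|t'|=|t|=1$. Comparing periods gives $t'=1$.
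\end{proof}

If $t=1$, or if $\ze$ is constant, then $\widetilde\Omega$ is a translate of $\Omega$. If $t=-1$, then $\widetilde z=c-z\circ\iota$ and $\widetilde\Omega=c-\Omega$. It remains to exclude all other cases.

\subsection{The second correction term}\label{s43}

Let $\varkappa$ be a complex $2$-form on $M$ of class $L^{r_0}$ with $\iota^*\varkappa=-\varkappa$. Since $\int_Mu_\xi u_{-\xi}\varkappa=0$, there is $v\in H_{\eta_\xi}$, unique up to a multiple of $u_\xi$, such that
\begin{equation}\label{v}
\int_M\nabla v\cdot\nabla V=\int_Mu_\xi V\varkappa\qquad\forall\,V\in H_{-\eta_\xi}.
\end{equation}
Thus
\[
Q_\xi(\varkappa)=\int_Mv\,u_{-\xi}\,\varkappa
\]
is a well-defined quadratic form. The functions $u_{\pm\xi}$ and their multipliers are real, so $Q_\xi(\overline\varkappa)=\overline{Q_\xi(\varkappa)}$.

\begin{Proposition}\label{second}
For all $\xi\in\frac12\Gamma^*\setminus\{0\}$ we have $\Re\big[(t^2-1)\,Q_\xi(\varrho)\big]=0$.
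\end{Proposition}

\begin{proof}
For $s=0$ and $\Lambda=0$ we have $u'=\mu v+O(\mu^2)$, where $v$ solves \eqref{v} with $\varkappa=\rho_{\rm o}$. Hence $\cS_2(0)=-Q_\xi(\rho_{\rm o})$.

By \eqref{first} and \eqref{germs}, the equations $\cS(s,\Lambda,\Lambda)=0$ and $\widetilde\cS(s,\Lambda,\Lambda)=0$ have a common holomorphic solution $s(\Lambda)\in\C\xi$ with $s(0)=0$. Since $\widetilde\cS_0=\cS_0$, formula \eqref{schur} shows that $\cS_2=\widetilde\cS_2$ along it. Letting $\Lambda\to0$, we get
\[
Q_\xi(\varrho+\overline\varrho)=Q_\xi(t\varrho+\overline{t\varrho}).
\]
The mixed terms cancel because $|t|=1$, and the assertion follows.
\end{proof}

\section{Interpolation of the second correction term}\label{s5}

The numbers $Q_\xi(\varrho)$ are not explicit. We show that, along a rational ray of parameters $\xi$, they are the values of a uniquely determined meromorphic function whose third-order poles are explicit. The result is stated in Section~\ref{s51} and proved in Sections~\ref{s52}--\ref{s54}.

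\subsection{The interpolating function}\label{s51}

Fix a primitive vector $\gamma\in\Gamma$, which we also regard as a complex number. Define $a=a(\gamma)\in\R^2$ by
\begin{equation}\label{a}
a\cdot\gamma=0,\qquad a\cdot T\gamma=2\pi,
\end{equation}
and use the coordinate $w=a\cdot W=\phi+i\psi$. By Lemma~\ref{conf}, $M$ is the torus $\C/(2\pi\Z+\varpi\Z)$, where $h=\Im\varpi>0$, cut along the slit $S=[-\ell,\ell]$ with $\ell<\pi$. The involution is $w\mapsto-w$. Since $a\cdot\Gamma=h\Z$, we have $\tau a\in\Gamma^*$ for $\tau$ in the progression
\[
\cN=\{2\pi n/h:\ n=1,2,\dots\}.
\]
We set $q_k=e^{ik\varpi}$ and
\begin{equation}\label{PZ}
P(\tau)=\oint_{\partial\omega}e^{\tau\phi}\,Ja\cdot d\Phi=\pm\tau|a|^2\int_De^{\tau a\cdot y}dy,\qquad
Z(\xi)=\oint_{\partial\omega}e^{-i\xi\cdot\Phi}\,d\ze .
\end{equation}

A meromorphic function $B$ on $\C$, possibly with values in a Banach space, is called \emph{admissible} if $e^{-\ell\tau}P(\tau)B(\tau)$ is holomorphic and polynomially bounded for $\Re\tau\ge1$. An arithmetic progression violates the Blaschke condition for the zeros of a bounded holomorphic function in a half-plane. Dividing by a power of $\tau$, we conclude that
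\begin{equation}\label{carlson}
\text{an admissible function which vanishes on $\cN$ vanishes identically.}
\end{equation}

\begin{Proposition}\label{poles}
There is an admissible function $B$ such that $B(\tau)=-4Q_{\tau a}(\varrho)$ for $\tau\in\cN$. If $k\in\Z\setminus\{0\}$ and $P(-ik)\ne0$, then
\begin{equation}\label{Bk}
B_k:=\lim_{\tau\to-ik}(\tau+ik)^3B(\tau)=\frac{\big(\overline\gamma\,Z(ka)\big)^2}{16\pi^3i}\;\frac{1-|q_k|^2}{|1-q_k|^2}.
\end{equation}
\end{Proposition}

\subsection{The problem in a cylinder}\label{s52}

Cutting along $\psi=0$ turns $M$ into the cylinder $\cC=\T\times(0,h)$, where $\T=\R/2\pi\Z$. For a function on $\cC$, the jump across the cut is
\[
[F](\phi)=F(\phi+i0)-F(\phi+\varpi-i0).
\]
In particular,
\begin{equation}\label{jumps}
[e^{ikw}]=(1-q_k)e^{ik\phi},\qquad[e^{ik\bar w}]=(1-1/\overline{q_k})\,e^{ik\phi}.
\end{equation}
We expand holomorphic functions on $\cC$ as $F=\sum_jF_je^{ijw}$ and write $\partial=\partial_w$. Put
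\[
f=\partial\ze,\qquad g=\partial\zo,\qquad\text{so that}\quad\varrho=f\overline g\,d\phi\wedge d\psi .
\]
The periods of $\ze$ and $\zo$, the symmetry $f(\varpi-w)=-f(w)$, and the fact that $[f]=0$ outside $S$ give
\begin{equation}\label{coef}
f_0=0,\qquad g_0=\frac\gamma{2\pi},\qquad f_{-k}=-q_kf_k,\qquad Z(ka)=2\pi(1-q_k)f_k .
\end{equation}

Let $\tau\in\cN$. Let $v$ solve \eqref{v} with $\xi=\tau a$ and $\varkappa=\varrho$, and put $V=-4v$. Then $V$ satisfies the Neumann condition, and
\begin{equation}\label{V}
\partial\bar\partial V=f\overline g\,(e^{\tau w}+e^{\tau\bar w}),\qquad
-4Q_{\tau a}(\varrho)=\int_\cC f\overline g\,(e^{-\tau w}+e^{-\tau\bar w})V\,d\phi\,d\psi .
\end{equation}

\begin{Lemma}\label{hardy}
There is $r\in(1,2)$, independent of $\tau$, such that $f$, $g$, $\partial V$ and $\bar\partial V$ are bounded in $L^r(\T)$ on the circles $\psi={\rm const}$, uniformly in $\psi\in(0,h)$.
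\end{Lemma}

\begin{proof}
In a boundary chart $\zeta$, even reflection and elliptic regularity give $V\in W^{2,r_0}$. By the trace theorem, $\nabla_\zeta V$ is uniformly bounded in $L^{r_0}$ on the curves $\psi={\rm const}$. The same is true for $d\ze/d\zeta$ and $d\zo/d\zeta$ by Carleson's embedding theorem. This proves the claim away from the tips of $S$. At a tip we may take $w=\pm(\ell-\zeta^2)$, so the curves are hyperbolas and
\[
\int|\nabla_wF|^r|dw|=C\int|\nabla_\zeta F|^r|\zeta|^{1-r}|d\zeta|.
\]
For $r$ close to $1$, the H\"older inequality bounds this integral uniformly.
\end{proof}

Let $\cH$ be the Hardy space of exponent $r$ on $\cC$, and let $\overline\cH$ be its complex conjugate. Recall that $\cH\subset L^2(\cC)$. We use the operator
\[
RF=(\tau+\partial_\phi)^{-1}F=\frac1{1-e^{-2\pi\tau}}\int_0^{2\pi}e^{-\tau s}F(w-s)\,ds .
\]
It maps $\cH$ and $\overline\cH$ into their subspaces of bounded functions, with a norm that is bounded for $\Re\tau\ge1$. It is meromorphic in $\tau\in\C$. Its poles $\tau=-ik$ are simple, and the residue is the projection onto the Fourier mode $e^{ik\phi}$.

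The function $y=\zo-g_0w$ is holomorphic and bounded on $\cC$. Put
\[
G=\overline{\zo}-\overline{g_0}\,w=\overline y-2i\overline{g_0}\,\psi,\qquad E=e^{2i\tau\psi}.
\]
Then $\bar\partial G=\overline g$ and $\partial G=-\overline{g_0}$. We claim that
\begin{equation}\label{ansatz}
V=e^{\tau w}A_++e^{\tau\bar w}A_-,\qquad
A_+=G\,Rf+\overline{g_0}\,R^2f+Rb_+,\qquad A_-=\ze\,R\overline g+Rb_-,
\end{equation}
with $b_+\in\cH$ and $b_-\in\overline\cH$. Indeed, differentiating this expression gives
\begin{equation}\label{beta}
e^{-\tau w}\partial V=Gf+E^{-1}f\,R\overline g+b_+,\qquad
e^{-\tau\bar w}\bar\partial V=\ze\overline g+E\,\overline g\,Rf+b_- .
\end{equation}
Take \eqref{beta} as the definition of $b_\pm$. By \eqref{V}, $b_+$ is holomorphic and $b_-$ is antiholomorphic, and Lemma~\ref{hardy} places them in the Hardy spaces. The two sides of the first equality in \eqref{ansatz} then differ by a constant. This constant is zero, since both sides have the multiplier $e^{2\pi\tau}\ne1$.

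\subsection{The transmission conditions}\label{s53}

For $\tau\in\cN$ we have $E=1$ on $\partial\cC$. So the boundary values of the functions \eqref{beta} are those of
\[
\beta_+=Gf+f\,R\overline g+b_+,\qquad\beta_-=\ze\overline g+\overline g\,Rf+b_- .
\]
The functions \eqref{beta} are periodic in the slit plane, hence $[\beta_\pm]=0$ outside $S$. The Neumann condition says that $\beta_+=\beta_-$ on both sides of $S$. Therefore
\begin{equation}\label{D}
\cD(\beta_+,\beta_-):=\Big([\beta_+-\beta_-],\ \ [\beta_-]\big|_{\T\setminus S},\ \ (\beta_+-\beta_-)(\phi+i0)\big|_S\Big)=0 .
\end{equation}
Since $V$ is single-valued around the slit, we also have
\begin{equation}\label{period}
\int_Se^{\tau\phi}[\beta_-]\,d\phi=0 .
\end{equation}
The operator $\cD$ does not depend on $\tau$. This is what makes the interpolation possible.

\begin{Lemma}\label{fred}
The operator $\cD:\cH\times\overline\cH\to L^r(\T)\times L^r(\T\setminus S)\times L^r(S)$ is Fredholm. Its kernel is spanned by $(1,1)$ and $(\chi,\overline\chi)$, where $\chi=Ja\cdot\partial W$.
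\end{Lemma}

\begin{proof}
Let $\Pi_\pm$ be the Riesz projections in $L^r(\T)$. By \eqref{jumps}, the maps $b_\pm\mapsto[b_\pm]$ have the constants as their kernels and the functions of mean zero as their ranges. Moreover, $b_\pm(\phi+i0)=\Pi_\pm[b_\pm]$ up to compact operators. Take $[b_+-b_-]$, $[b_-]|_{\T\setminus S}$ and $[b_-]|_S$ as new unknowns. Modulo compact operators, $\cD$ becomes triangular. Its diagonal consists of two identities and the compression of $\Pi_+-\Pi_-$ to $L^r(S)$. Up to a constant factor and a smooth kernel, this compression is the finite Hilbert transform. The latter is Fredholm in $L^r(S)$ for $1<r<2$; see \cite{GK}.

Let $\cD(b_+,b_-)=0$. Hardy functions with equal boundary values on an arc continue each other across it. So the form equal to $b_+dw$ on $M$ and to $\sigma^*(b_-d\bar w)$ on $\sigma M$ is holomorphic on $X$, except possibly at the two tips. It is square integrable, hence it equals $c\cdot dW$ for some $c\in\C^2$. Conversely, each such form gives an element of the kernel, because $r<2$.
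\end{proof}

Let $\cD^\dagger$ be a bounded operator such that $\cD\cD^\dagger$ is the identity on the range of $\cD$. For \emph{complex} $\tau$ we define
\begin{equation}\label{b}
(b_+,b_-)=-\cD^\dagger\cD\big(Gf+f\,R\overline g,\ \ze\overline g+\overline g\,Rf\big)+m(\tau)(\chi,\overline\chi).
\end{equation}
Here $\cD$ acts on boundary values by formula \eqref{D}, and the scalar $m(\tau)$ is determined by \eqref{period}.

The coefficient of $m(\tau)$ in \eqref{period} is $P(\tau)$, and $|e^{\tau(\phi-\ell)}|\le1$ on $S$ for $\Re\tau\ge1$. Hence $b_\pm$ are admissible functions of $\tau$. They have at most simple poles at each point $-ik$ where $P(-ik)\ne0$.

For $\tau\in\cN$ we have $P(\tau)\ne0$. By Lemma~\ref{fred}, the pair \eqref{b} then differs from the pair in \eqref{ansatz} by a multiple of $(1,1)$. This only adds a multiple of $u_{\tau a}$ to $V$, which does not affect $Q_{\tau a}$. In particular, the admissible function $\cD(\beta_+,\beta_-)$ vanishes on $\cN$, and by \eqref{carlson} it vanishes for all $\tau$. So $[\beta_-]$ is always supported in $S$, and \eqref{period} gives the identity
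\begin{equation}\label{period2}
\int_{-\pi}^{\pi}e^{\tau\phi}\big[\ze\overline g+\overline g\,Rf+b_-\big]\,d\phi=0
\end{equation}
between meromorphic functions.

\subsection{Computing the poles}\label{s54}

Let $F,N\in L^2(\cC)$ be holomorphic. For $\tau\in\cN$, the integrals of $F\overline NE^{\pm1}$ and $F\overline N\psi E$ over $\cC$ are equal, respectively, to
\begin{align*}
I_\pm(F,\overline N)&=2\pi\sum_jF_j\overline{N_j}\,\frac{1-e^{-2jh}}{2j\mp2i\tau},\\
I_*(F,\overline N)&=2\pi\sum_jF_j\overline{N_j}\Big(\frac{1-e^{-2jh}}{(2j-2i\tau)^2}-\frac{he^{-2jh}}{2j-2i\tau}\Big).
\end{align*}
The squared norm of $F$ in $L^2(\cC)$ is comparable to $\sum_j|F_j|^2(1+e^{-2jh})/(1+|j|)$. Hence these series define meromorphic families of bounded forms for $\tau\in\C$, with norms $O(|\tau|)$ for $\Re\tau\ge1$.

By \eqref{ansatz}, the integrand in \eqref{V} is $f\overline g\,(A_++A_-+EA_++E^{-1}A_-)$. We therefore set
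\begin{equation}\label{B}
\begin{split}
B(\tau)={}&\int_\cC f\overline g\,(A_++A_-)\,d\phi\,d\psi+I_+(f\,Rf,\overline{gy})+I_-(f\ze,\overline g\,R\overline g)\\
&-2i\overline{g_0}\,I_*(f\,Rf,\overline g)+I_+\big(f(\overline{g_0}R^2f+Rb_+),\overline g\big)+I_-(f,\overline g\,Rb_-).
\end{split}
\end{equation}
This function is admissible and equals $-4Q_{\tau a}(\varrho)$ on $\cN$.

Let $\tau=-ik+\varepsilon$, where $k\ne0$ and $P(-ik)\ne0$. At $\varepsilon=0$ the objects $R$, $b_\pm$ and $I_\pm$ have at most simple poles, and $I_*$ has at most a double pole. The singular part comes from the term $j=k$ in $I_+$ and $I_*$, and from the term $j=-k$ in $I_-$.

The first three terms of \eqref{B} are thus $O(\varepsilon^{-2})$. In the fourth and fifth terms, the most singular part of the first argument is a multiple of $fe^{ikw}$. The $k$-th coefficient of this function is $f_0=0$, so these terms are $O(\varepsilon^{-2})$ as well.

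Only the last term remains. Let $c_ke^{ik\bar w}$ be the mode $e^{ik\phi}$ of the residue of $b_-$. Then $Rb_-=\varepsilon^{-2}c_ke^{ik\bar w}+O(\varepsilon^{-1})$, and
\begin{equation}\label{Bk0}
B_k=2\pi f_{-k}\,\overline{g_0}\,c_k\,\frac{1-|q_k|^{-2}}{2i}.
\end{equation}
To find $c_k$, we take the residue in \eqref{period2} and use \eqref{jumps}:
\[
\overline{g_0}f_k(1-q_k)+c_k(1-1/\overline{q_k})=0,\qquad\text{that is,}\qquad
c_k=\overline{g_0}f_k\,\overline{q_k}\,\frac{1-q_k}{1-\overline{q_k}}.
\]
Inserting this and $f_{-k}=-q_kf_k$ into \eqref{Bk0}, we obtain
\[
B_k=\frac\pi i\,\big(\overline{g_0}\,(1-q_k)f_k\big)^2\,\frac{1-|q_k|^2}{|1-q_k|^2}.
\]
By \eqref{coef}, this is \eqref{Bk}. Proposition~\ref{poles} is proved.

\section{Recovering the hole}\label{s6}

We now combine the information from all rational directions, and then apply the theorem to strips.

\subsection{Proof of Theorem~\ref{main}}\label{s61}

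Assume that $t^2\ne1$. By Section~\ref{s42}, it suffices to show that $\ze$ is constant.

Fix a primitive $\gamma$. Since $P(\bar\tau)=\overline{P(\tau)}$, the function
\[
(t^2-1)B(\tau)+\overline{(t^2-1)B(\bar\tau)}
\]
is admissible. It vanishes on $\cN$ by Proposition~\ref{second}, and hence identically by \eqref{carlson}.

Choose $\delta>0$ such that $\int_De^{i\xi\cdot y}dy\ne0$ for real $\xi$ with $|\xi|<\delta$. If $0<|ka|<\delta$, then $P(\pm ik)\ne0$, and the third-order pole at $-ik$ gives
\[
(t^2-1)B_k+\overline{(t^2-1)B_{-k}}=0 .
\]
The involution $\iota$ preserves $\ze$ and the orientation of $\partial\omega$, and it changes the sign of $\Phi$. So $Z$ is even. The last factor in \eqref{Bk} is real, nonzero and odd in $k$. Thus $B_{-k}=-B_k$, and we obtain
\[
\Re\big[(t^2-1)\,\overline\gamma^{\,2}Z(ka)^2\big]=0 .
\]
Write $\overline\xi=\xi_1-i\xi_2$ for $\xi\in\R^2$. Since $a\perp\gamma$, this means that
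\begin{equation}\label{key}
\Re\big[(t^2-1)\,\big(\overline\xi\,Z(\xi)\big)^2\big]=0
\end{equation}
for all $\xi=ka(\gamma)$ with $|\xi|<\delta$.

By \eqref{a} and Lemma~\ref{conf}(iii), $|a(\gamma)|\le C/|\gamma|$. Every direction is a limit of directions of primitive vectors whose lengths tend to infinity. Hence the points $ka(\gamma)$ are dense in $\R^2$. Since $Z$ is real-analytic, \eqref{key} holds for all $\xi\in\R^2$.

Choose $\lambda\ne0$ with $\lambda^2=i(t^2-1)$. Then \eqref{key} says that the product of the real and imaginary parts of $\lambda\overline\xi Z(\xi)$ vanishes. Both are real-analytic, so one of them vanishes identically. Replacing $\lambda$ by $i\lambda$ if necessary, we have $\Re(\lambda\overline\xi Z(\xi))\equiv0$.

Write $\lambda\ze=Y_1+iY_2$ with a real vector function $Y=(Y_1,Y_2)$. The integrals $\oint e^{-i\xi\cdot\Phi}dY_j$ are real, by the symmetry $\iota$. Therefore
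\[
\oint_{\partial\omega}e^{-i\xi\cdot\Phi}\,\xi\cdot dY=0\qquad\forall\,\xi\in\R^2 .
\]
By Fourier inversion,
\[
\oint_{\partial\omega}(\nabla\varphi)(\Phi)\cdot dY=0\qquad\forall\,\varphi\in C_c^\infty(\R^2).
\]
Recall that $\Phi$ embeds $\partial\omega$ as the smooth curve $\partial D$. Testing with functions $\varphi$ which vanish on $\partial D$ and have an arbitrary normal derivative shows that $dY=n\,d\Phi$ for an integrable scalar function $n$. Testing with arbitrary $\varphi$ then shows that $n$ is constant. But $dY$ is even under $\iota$ and $d\Phi$ is odd, so $n=0$. Thus $\ze$ is constant on $\partial M$, and hence on $M$. This proves Theorem~\ref{main}.\qed

\subsection{Perforated strips}\label{s62}

Let $\Gamma=\Z\times H\Z$ with $H>0$. Suppose that $\overline\omega\subset(-\frac12,\frac12)\times(0,H)$ and that $\omega$ is invariant under $x_2\mapsto H-x_2$. Then $\Omega\cap\{0<x_2<NH\}$ is a waveguide of the type studied in \cite{GNOP}, with $N$ holes in each transversal string. Denote its Neumann dispersion curves by $\Lambda_n^N(\eta_1)$.

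\begin{Corollary}\label{strips}
If two such holes have the same second dispersion curve $\Lambda_2^N$ for infinitely many $N$, then they coincide up to a translation and a point reflection.
\end{Corollary}

\begin{proof}
Even reflection identifies the eigenfunctions in the strip with the eigenfunctions in $\Omega$ which are even and $2NH$-periodic in $x_2$. So the eigenvalues are the numbers $\Lambda_n(\eta_1,\pi j/(NH))$, $0\le j\le N$, where for $j=0$ and $j=N$ only the even eigenfunctions count. For small $\eta_1$ the eigenfunction of $\Lambda_1(\eta_1,0)$ is even.

Near the origin, $\Lambda_1$ is even in $\eta_2$, and it is strictly convex because the homogenized tensor is positive definite. Away from $\Gamma^*$ it is bounded away from zero, and so is $\Lambda_2$ everywhere. Hence
\[
\Lambda_2^N(\eta_1)=\Lambda_1\big(\eta_1,\pi/(NH)\big)
\]
for $\eta_1$ in a fixed small interval and all large $N$. By analyticity, these values determine $\Lambda_1$ near the origin, and Theorem~\ref{main} applies.
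\end{proof}

\section{Concluding remarks and open problems}\label{s7}

We indicate where the proof uses the hypotheses, and which questions it leaves open.

\subsection{Other perforations}

With several holes per cell, $\Psi$ takes different constant values on them. The functions \eqref{special} then satisfy the Neumann condition only under arithmetic restrictions on these values, and our argument does not apply. For Dirichlet holes there are explicit solutions $e^{\xi\cdot\Phi}\sin(\xi\cdot\Psi)$, but condition \eqref{period}, which produced the poles \eqref{Bk}, is specific to the Neumann problem. We do not know whether Theorem~\ref{main} holds in these two cases or in dimension three.

\subsection{A single waveguide}

Corollary~\ref{strips} uses strips of infinitely many widths. One strip supplies only one Floquet parameter, whereas Sections~\ref{s42} and \ref{s61} use all directions. Whether the dispersion curves of a single perforated strip determine its hole remains open.

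\begin{thebibliography}{99}\small
\bibitem{AN} G.~Alessandrini and V.~Nesi, Univalent $\sigma$-harmonic mappings, \emph{Arch. Ration. Mech. Anal.} 158 (2001).
\bibitem{Cala} E.~Calabi, Isometric imbedding of complex manifolds, \emph{Ann. of Math.} 58 (1953).
\bibitem{Cald} A.-P.~Calder\'on, On an inverse boundary value problem, in \emph{Seminar on Numerical Analysis and its Applications to Continuum Physics}, Rio de Janeiro, 1980.
\bibitem{Ch} E.~Cherkaev, Inverse homogenization for evaluation of effective properties of a mixture, \emph{Inverse Problems} 17 (2001).
\bibitem{COV} C.~Conca, R.~Orive and M.~Vanninathan, On Burnett coefficients in periodic media, \emph{J. Math. Phys.} 47 (2006).
\bibitem{Du} P.~L.~Duren, \emph{Theory of $H^p$ Spaces}, Academic Press, 1970.
\bibitem{ERT} G.~Eskin, J.~Ralston and E.~Trubowitz, On isospectral periodic potentials in $\R^n$, I and II, \emph{Comm. Pure Appl. Math.} 37 (1984).
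\bibitem{FK} H.~M.~Farkas and I.~Kra, \emph{Riemann Surfaces}, 2nd ed., Springer, 1992.
\bibitem{FL} D.~Finamore and M.~Leguil, A CAT(0)-approach to the marked length spectral rigidity of Sinai billiards, arXiv:2510.18983.
\bibitem{GK} I.~Gohberg and N.~Krupnik, \emph{One-Dimensional Linear Singular Integral Equations}, I and II, Birkh\"auser, 1992.
\bibitem{GNOP} D.~G\'omez, S.~A.~Nazarov, R.~Orive-Illera and M.-E.~P\'erez-Mart\'inez, Spectral gaps in a double-periodic perforated Neumann waveguide, arXiv preprint, December 2021.
\bibitem{GWW} C.~Gordon, D.~Webb and S.~Wolpert, Isospectral plane domains and surfaces via Riemannian orbifolds, \emph{Invent. Math.} 110 (1992).
\bibitem{HZ} H.~Hezari and S.~Zelditch, One can hear the shape of ellipses of small eccentricity, \emph{Ann. of Math.} 196 (2022).
\bibitem{JK} D.~S.~Jerison and C.~E.~Kenig, Hardy spaces, $A_\infty$, and singular integrals on chord-arc domains, \emph{Math. Scand.} 50 (1982).
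\bibitem{KT} H.~Kn\"orrer and E.~Trubowitz, A directional compactification of the complex Bloch variety, \emph{Comment. Math. Helv.} 65 (1990).
\bibitem{Ku} P.~Kuchment, An overview of periodic elliptic operators, \emph{Bull. Amer. Math. Soc.} 53 (2016).
\bibitem{Liu} W.~Liu, Irreducibility of the Bloch variety for periodic Schr\"odinger operators in arbitrary dimension, arXiv:2609.16763.
\bibitem{MT} H.~P.~McKean and E.~Trubowitz, Hill's operator and hyperelliptic function theory in the presence of infinitely many branch points, \emph{Comm. Pure Appl. Math.} 29 (1976).
\bibitem{Re} T.~Regge, Introduction to complex orbital momenta, \emph{Nuovo Cimento} 14 (1959).
\bibitem{Sh} M.~Shiba, The moduli of compact continuations of an open Riemann surface of genus one, \emph{Trans. Amer. Math. Soc.} 301 (1987).
\bibitem{Z} S.~Zelditch, Inverse spectral problem for analytic domains, II: $\Z_2$-symmetric domains, \emph{Ann. of Math.} 170 (2009).
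\end{thebibliography}

\end{document}
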